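# Minimal presentations of pro-$p$ Iwahori subgroups and their Iwasawa algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray gave a presentation of the Iwasawa algebra of the pro-$p$ Iwahori subgroup of $SL_n(\mathbb Z_p)$ for $p>n+1$. It has $n^2-1$ generators and about $n^4/2$ relations. We give a minimal presentation for every simply connected almost simple Chevalley group over every non-archimedean local field of residue characteristic $p\ge5$ ($p\ge7$ for $G_2$), with no restriction on rank or ramification. For $SL_n(\mathbb Z_p)$ and $GL_n(\mathbb Z_p)$ with $n\ge4$ we do this for every prime. We also give an explicit finite presentation for all split reductive groups over all $p$-adic fields.

## 1. Introduction

Let $F$ be a non-archimedean local field with ring of integers $O$, maximal ideal $\mathfrak m=(\varpi)$ and residue field $k$ of order $q=p^f$. Put $\varepsilon=1$ if $F$ contains a root of unity of order $p$, and $\varepsilon=0$ otherwise.

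Let $G$ be a split reductive group over $O$, with split maximal torus $T$, roots $\Phi$, a choice of positive roots, and Chevalley root morphisms $x_\alpha$. Put $\mathfrak o_\alpha=O$ for $\alpha>0$ and $\mathfrak o_\alpha=\mathfrak m$ for $\alpha<0$. The pro-$p$ Iwahori subgroup has the unique factorization
$$I=\prod_{\alpha<0}x_\alpha(\mathfrak o_\alpha)\cdot T(1+\mathfrak m)\cdot\prod_{\alpha>0}x_\alpha(\mathfrak o_\alpha).$$
With $[x,y]=xyx^{-1}y^{-1}$, the Chevalley relations [St] are:

* (C1) $t\,x_\alpha(a)\,t^{-1}=x_\alpha(\alpha(t)a)$;
* (C2) $[x_\alpha(a),x_\beta(b)]=\prod_{i,j>0}x_{i\alpha+j\beta}(c_{\alpha\beta ij}a^ib^j)$ for $\beta\neq\pm\alpha$;
* (C3) $x_\alpha(a)x_{-\alpha}(b)=x_{-\alpha}(b/u)\,\alpha^\vee(u)\,x_\alpha(a/u)$, where $u=1+ab$.

Subgroups and ideals are closed, and group presentations are pro-$p$ presentations. The completed group algebra of a free pro-$p$ group is a noncommutative power series ring. So a presentation $I=\langle g_1,\dots,g_d\mid w_1,\dots,w_r\rangle$ gives
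$$\Lambda(I):=\mathbb Z_p[[I]]\cong\mathbb Z_p\langle\!\langle X_1,\dots,X_d\rangle\!\rangle\big/\big(w_j(1+X_1,\dots,1+X_d)-1\big)_j .$$

The least possible $d$ and $r$ are $d(I)=\dim H_1(I,\mathbb F_p)$ and $r(I)=\dim H_2(I,\mathbb F_p)$. These bounds also hold for all presentations of the algebra $\Lambda(I)$ as a quotient of such a power series ring. Indeed, after reduction modulo $p$, let $\mathfrak n$ be the maximal ideal and $J$ the ideal of relations. Then $H_1=\mathfrak n/(\mathfrak n^2+J)$ and $H_2=(J\cap\mathfrak n^2)/(\mathfrak nJ+J\mathfrak n)$. **Thus each minimal presentation of $I$ below is a minimal presentation of $\Lambda(I)$.**

### Previous results

Clozel [Cl] presented $\Lambda(I)$ for $SL_2$ over unramified fields. Ray [Ra] treated $SL_n(\mathbb Z_p)$ and $GL_n(\mathbb Z_p)$ for $p>n+1$. The most general result of this kind that I know is due to Lahiri and Ray [LR]. It covers split reductive groups over $\mathbb Q_p$ with $p>h+1$, where $h$ is the Coxeter number, and uses $\dim G$ generators.

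For unramified $F$ and $p>h+1$, Ariaz et al. [A+] determine the associated graded ring of $\mathbb F_p[[I]]$, and Dotto and Le Hung [DL] compute the cohomology of the full Iwahori subgroup. Kongsgaard [Ko] computes $H^*(I,\mathbb F_p)$ for $SL_2(\mathbb Q_p)$ and $SL_3(\mathbb Q_p)$. All these works use Lazard's $p$-valuations, which cannot exist when $I$ has torsion.

Cornut and Ray [CR] found minimal generators of $I$ over $\mathbb Z_p$ for odd $p$. For simply connected groups of rank $\ell\ge3$ over $\mathbb F_q(\!(t)\!)$ with $q\ge16$, Capdeboscq, Lubotzky and Rémy [CLR] computed $d(I)$. They also bounded $r(I)$ above and below by polynomials quadratic in $f$ and in $\ell$, and suggested that the same should hold in characteristic $0$.

### New results

Let $G$ be simply connected and almost simple, with simple roots $\alpha_1,\dots,\alpha_\ell$ and highest root $\theta=-\alpha_0$. For a real affine root $a=\alpha+n\delta$ put $x_a(u)=x_\alpha(\varpi^nu)$. The simple affine roots are $a_0=\delta-\theta$ and $a_i=\alpha_i$ for $i\geq1$.

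For $i\ne j$ put $m_{ij}=1-\langle\alpha_j,\alpha_i^\vee\rangle$, and write $i\sim j$ if $m_{ij}>1$. Let $\nu$ be the number of unordered pairs $i\sim j$. So $\nu=\ell+1$ in type $A_\ell$ with $\ell\ge2$, and $\nu=\ell$ otherwise. Our hypothesis is
$$p\ge5,\quad\text{and } p\ge7\text{ in type }G_2.\tag{H}$$

Let $\xi$ be the Teichmüller lift of a generator of $k^\times$. Let $\mathcal F$ be the free pro-$p$ group on symbols $g_{i,s}$ ($0\le i\le\ell$, $0\le s<f$), and map it to $I$ by $g_{i,s}\mapsto x_{a_i}(\xi^s)$. For $u=\sum_{s<f} c_s\xi^s$ with chosen $c_s\in\mathbb Z_p$, put $g_i(u)=\prod_s g_{i,s}^{c_s}$. Consider the following words.

| | word | range | degree |
|---|---|---|---|
| (R0) | $g_{i,s}^p$ | all $i,s$ | $1$ |
| (R1) | $[g_{i,s},g_{j,s'}]$ | $(i,s)<(j,s')$ lexicographically; $i=j$ or $m_{ij}=1$ | $2$ |
| (R2) | $[g_{i,s},g_{j,s'}]\,[g_{i,0},g_j(\xi^{s+s'})]^{-1}$ | $i<j$, $i\sim j$, $s\ge1$ | $2$ |
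| (R3) | $[g_{i,0},[\dots,[g_{i,0},g_{j,s}]\dots]]$, with $m_{ij}$ brackets | ordered pairs $i\sim j$ | $m_{ij}+1$ |

Write $\gamma_m$ for the lower central series. A *tail* of a word $w$ of degree $m$ is an element $w'\in\gamma_{m+1}\mathcal F$ with the same image in $I$. Under (H), tails exist and are computed by successive approximation (§2).

If $\varepsilon=1$, choose $u,v\in1+\mathfrak m$ with nontrivial $p$-th Hilbert symbol. Such a pair exists because the image of $1+\mathfrak m$ is a hyperplane in the nondegenerate space $F^\times/F^{\times p}$, which has dimension at least $3$. Choose preimages $y_u,y_v\in\mathcal F$ of $\theta^\vee(u),\theta^\vee(v)$, and consider the relation

* (R4) $[y_u,y_v]=1$.

**Theorem A.** *Assume (H), and let $F$ be arbitrary. For any choice of tails, the relations $w=w'$ for $w$ in (R0)–(R3), together with (R4) if $\varepsilon=1$, form a minimal presentation of $I$. Thus*
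$$d(I)=d:=f(\ell+1),\qquad r(I)=\frac{d(d+1)}2+f\nu+\varepsilon .$$
*There is one exception. If $G=SL_2$ and $F/\mathbb Q_p$ is unramified, then (R3) must be omitted, and $r(I)=2f^2$.*

Under (H), this gives an exact form of the characteristic $0$ statement suggested in [CLR].

In simply laced type with $\ell\ge2$ the tails have a closed form. Those of (R1)–(R3) can be taken trivial, as can those of (R0) in characteristic $p$. In characteristic $0$, write $p=\sum_{n=1}^ec_n\varpi^n$ with $c_n\in\mathbb Z_p[\xi]$, where $e$ is the ramification index. Then (R0) reads
$$g_{i,s}^p=\prod_{n=1}^eX_{a_i+n\delta}(c_n\xi^s).$$
Here $X_{a_i}(u)=g_i(u)$, and $X_a(u)=[X_b(\pm u),X_c(1)]$ for any decomposition $a=b+c$ into positive real roots, with the sign given by (C2).

In Ray's setting we also treat $p=2$ and $p=3$. Let $g_i=1+E_{i,i+1}$ for $1\le i<n$ and $g_n=1+pE_{n,1}$, with indices modulo $n$. Multiple commutators $[x,y,\dots,z]$ are left-normed.

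**Theorem B.** *Let $n\ge3$ and let $p$ be any prime, with $(n,p)\ne(3,2)$. The pro-$p$ Iwahori subgroup of $SL_n(\mathbb Z_p)$ has a minimal presentation with the $n$ generators $g_i$ and the following $n(n+3)/2+\varepsilon$ relations:*

* (a) $[g_i,g_j]=1$ *for unordered pairs with* $j\ne i,i\pm1$;
* (b) $[g_i,[g_i,g_{i+1}]]=1$;
* (c) $[g_{i+1},[g_{i+1},g_i]]=1$ *if $p$ is odd, and* $[[g_i,g_{i+1}],[g_{i+1},g_{i+2}]]=1$ *if $p=2$*;
* (d) $g_i^p=\big[[g_i,g_{i+1},\dots,g_{i+n-2}],[g_{i-1},g_i]\big]$;
* (e) *only if $p=2$:* $[h_1,h_2]=1$, *where* $h_i=([g_{i+1},\dots,g_{i+n-1}]^{-1}g_i)^2$.

**Corollary C.**

1. *Let $F/\mathbb Q_p$ be finite, and suppose that Theorem A or B applies to $I\subset SL_n(O)$. Put $c=[F:\mathbb Q_p]+\varepsilon$. The pro-$p$ Iwahori subgroup $I'$ of $GL_n(O)$ has*
$$d(I')=d(I)+c,\qquad r(I')=r(I)+c\,d(I)+\tbinom c2+\varepsilon.$$
*For $GL_n(\mathbb Z_p)$ with $p$ odd and $n\ge3$, these numbers are $n+1$ and $n(n+5)/2$.*
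2. *For $n\ge3$, Ray's presentation for $SL_n(\mathbb Z_p)$ holds verbatim for every odd $p$.*

Theorem A also gives minimal presentations in the whole range of [LR]. If $p$ is prime to the determinant of the Cartan matrix of a split reductive group, then $I$ is the direct product of copies of $1+\mathfrak m$ and of the groups attached to the simply connected simple factors. The Künneth formula then applies.

I do not determine $r(I)$ in the remaining cases. The next theorem covers them for $p$-adic $F$, without minimality.

**Theorem D.** *Let $p$ be any prime, $F/\mathbb Q_p$ any finite extension and $G$ any split reductive group. Fix finite sets of representatives for $\mathfrak o_\alpha/p^3O$ and $T(1+\mathfrak m)/T(1+p^3O)$. Then $I$ is the free pro-$p$ product of the finitely generated abelian groups $T(1+\mathfrak m)$ and $x_\alpha(\mathfrak o_\alpha)$, modulo those relations (C1)–(C3) in which $t,a,b$ are representatives.*

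**Method.** We bound relations by the homology of a graded Lie algebra, as Ershov [Er] does for $SL_1(D)$. In characteristic $p$ this homology is infinite dimensional, because the loop cocycle gives a class in each weight $pn\delta$. These classes are invariant under a finite torus. We control them with the building, following Prasad and Raghunathan [PR], and with the theorem of Moore and Matsumoto. In type $A$, the relations (R1)–(R3) and (a)–(c) are modelled on those of Biss and Dasgupta [BD] for unitriangular groups, which are also used in [CLR].

## 2. The graded Lie algebra and the Schur multiplier

In §§2–6, $G$ is simply connected and almost simple. Put $\operatorname{ht}(\alpha+n\delta)=\operatorname{ht}\alpha+nh$. For $m\geq1$, let $I_m$ be generated by the $x_a(O)$ with $\operatorname{ht}a\ge m$ and the $T(1+\mathfrak m^n)$ with $nh\ge m$. This is a Moy–Prasad filtration. By the Iwahori factorization and (C1)–(C3), we have $[I_m,I_{m'}]\subset I_{m+m'}$ and
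$$\bigoplus_m I_m/I_{m+1}\cong L:=\mathfrak u\oplus t\,\mathfrak g[t].$$
Here $\mathfrak g=\operatorname{Lie}G_k$, $\mathfrak u$ is the sum of the positive root spaces, and $L$ is graded by height. The isomorphism sends $x_a(u)$ to $\bar ue_a$, where $e_{\alpha+n\delta}=t^ne_\alpha$, and sends $\alpha^\vee(1+\varpi^nu)$ to $\bar ut^n\alpha^\vee$. The algebra $L$ is also graded by *weights* in the affine root lattice. Write $e_i=e_{a_i}$, so that $L_1=\bigoplus ke_i$.

Assume that $L_1$ generates $L$; this is checked in §3 and §6. Then every element of $I_m$ is congruent modulo $I_{m+1}$ to a product of $m$-fold commutators of the generators. Iterating shows that $\gamma_m\mathcal F$ maps onto $I_m$. Hence $\mathcal F\to I$ is onto, $d(I)=f(\ell+1)$, and the kernel $R$ lies in the Frattini subgroup. Each word of degree $m$ in (R0)–(R3) has image $0$ in $L_m$, so it has a tail.

Let $\mathfrak f$ be the free $\mathbb F_p$-Lie algebra on $L_1$, and let $\mathfrak r=\ker(\mathfrak f\to L)$. By Hopf's formulas,
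$$\mathcal H:=\mathfrak r/[\mathfrak r,\mathfrak f]=H_2(L,\mathbb F_p),\qquad M:=(R\cap\gamma_2\mathcal F)/[R,\mathcal F]=H_2(I,\mathbb Z_p),$$
where $L$ is viewed over $\mathbb F_p$. For $m\ge2$, let $M_m$ be the image of $R\cap\gamma_m\mathcal F$ in $M$. These subgroups tend to $0$. An element of $R\cap\gamma_m\mathcal F$ has a *leading term* in the degree $m$ part $\mathcal H_m$.

Let $Q$ be the root lattice of $\Phi$ and $D=T^{\rm ad}(k)=\operatorname{Hom}(Q,k^\times)$. This group has order prime to $p$, and acts on $G(F)$ and $I$ through Teichmüller lifts.

**Lemma 1.** *Sending the leading term of $w$ to the class of $w$ defines a $D$-equivariant surjection $\mathcal H_m\to M_m/M_{m+1}$. The relators (R0), together with any relators whose classes span $M/pM$, normally generate $R$.*

*Proof.* The algebra $\tilde{\mathfrak f}=\bigoplus\gamma_m\mathcal F/\gamma_{m+1}\mathcal F$ is the free $\mathbb Z_p$-Lie algebra on the generators. Let $\tilde{\mathfrak r}$ be the kernel of its map to $L$. Since $\gamma_{m+1}\mathcal F$ maps onto $I_{m+1}$,
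$$\tilde{\mathfrak r}_m=(R\cap\gamma_m\mathcal F)/(R\cap\gamma_{m+1}\mathcal F).$$
This group surjects onto $M_m/M_{m+1}$, and the surjection kills $[\tilde{\mathfrak r},\tilde{\mathfrak f}]_m$. As $\tilde{\mathfrak r}_1=p\tilde{\mathfrak f}_1$, the latter contains $p\tilde{\mathfrak f}_m$. Hence $\tilde{\mathfrak r}_m/[\tilde{\mathfrak r},\tilde{\mathfrak f}]_m=\mathcal H_m$. For equivariance, lift each element of $D$ to an automorphism of $\mathcal F$.

The relators (R0) generate $R/(R\cap\gamma_2\mathcal F)=p\tilde{\mathfrak f}_1$. So the given relators span $R/R^p[R,\mathcal F]$, and therefore normally generate $R$. ∎

For commuting $x,y\in I$, let $x\wedge y\in M$ be the class of the commutator of any two preimages. This pairing is bilinear and alternating on each abelian subgroup. If $x\in I_m$ and $y\in I_{m'}$, then $x\wedge y\in M_{m+m'}$, and its class is the image of the Lie cycle $\bar x\wedge\bar y\in\mathcal H_{m+m'}$.

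## 3. The homology of $L$

**Lemma 2.** *Assume (H). Then $L_1$ generates $L$, and $\mathcal H$ is spanned by $\mathcal H^D$ and the leading terms of (R1)–(R3).*

*Proof.* We first compute homology over $k$, written $H^k_*$. Let $L^i$ be the ideal spanned by all weight spaces except $ke_i$. The group $SL_2$ attached to $a_i$ acts rationally on $L^i$ by Lie automorphisms. Its weights there have absolute value at most $2$, or $3$ in type $G_2$.

By (H), every composition factor of $L^i$ or $\bigwedge^2L^i$ is therefore some $\operatorname{Sym}^n$ with $n\le p-1$. In such a module $e_i$ maps onto every weight space of positive weight. The same then holds in every subquotient of $L^i$ or $\bigwedge^2L^i$. So for $s=1,2$, each weight $\lambda$ of $H_s^k(L^i)/e_iH_s^k(L^i)$ satisfies $\langle\lambda,\alpha_i^\vee\rangle\le0$, where $\delta$ pairs to $0$.

Let $\lambda\notin\mathbb Z\delta$. The coroots $\alpha_0^\vee,\dots,\alpha_\ell^\vee$ span, and a combination of them with positive coefficients is zero. So $\langle\lambda,\alpha_i^\vee\rangle>0$ for some $i$. The Hochschild–Serre sequence for the codimension one ideal $L^i$ then gives an injection
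$$H^k_s(L)_\lambda\hookrightarrow\ker\big(e_i\mid H^k_{s-1}(L^i)\big)_{\lambda-a_i}\qquad(s=1,2).\tag{1}$$

For $s=1$, the right side vanishes unless $\lambda=a_i$. Also $L_{n\delta}\subset[L,L]$, because the coroots span $\operatorname{Lie}T$. Thus the $e_i$ generate $L$ over $k$, and $L_1$ generates it over $\mathbb F_p$.

It follows that $L^i$ is generated by the nonzero elements $(\operatorname{ad}e_i)^ne_j$ with $j\ne i$ and $0\le n<m_{ij}$. Their weights do not occur in $[L^i,L^i]$, so they form a basis of $H_1^k(L^i)$. By (1), every weight of $H_2^k(L)$ outside $\mathbb Z\delta$ has the form $a_j+m_{ij}a_i$. In that weight the free $k$-Lie algebra on the $e_i$ is spanned by the Serre element $(\operatorname{ad}e_i)^{m_{ij}}e_j$. Hence $H_2^k(L)$ is spanned over $k$ by the Serre elements and by classes with weight in $\mathbb Z\delta$. The group $D$ fixes the latter classes.

Now $L\otimes_{\mathbb F_p}\bar k=\prod_\sigma L\otimes_{k,\sigma}\bar k$, where $\sigma$ runs over the embeddings of $k$. The mixed terms $H_1\otimes H_1$ in the Künneth formula have degree $2$. So the natural map $\mathcal H_m\to H_2^k(L)_m$ is an isomorphism for $m\ge3$. The leading terms of (R3) map to $\xi^s$ times the Serre elements. This proves the claim in degrees $m\geq3$.

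Finally, $\mathcal H_2=\ker(\bigwedge^2_{\mathbb F_p}L_1\to L_2)$ has dimension $\binom d2-f\nu$, which is the number of words (R1) and (R2). Their leading terms are independent, because the first bracket of each occurs in no other. ∎

## 4. The torus-invariant part of $M$

We use the following theorem of Moore [Mo] and Matsumoto [Ma].

> The group $G(F)$ has a universal topological central extension. Its kernel is the group $\mu(F)$ of roots of unity in $F$. Lifts of $\theta^\vee(u)$ and $\theta^\vee(v)$ have commutator $(u,v)^{\pm2}$, where $(\,,)$ is the $\mu(F)$-valued Hilbert symbol. In $SL_n$ with $n\geq 3$, lifts of $\alpha_1^\vee(u)$ and $\alpha_2^\vee(v)$ have commutator $(u,v)^{\pm1}$.

**Proposition 3.** *Assume (H). If $\varepsilon=0$, then $M^D=0$. If $\varepsilon=1$, then $M^D$ is generated by the class $\theta^\vee(u)\wedge\theta^\vee(v)$ of (R4).*

*Proof.* We use continuous cohomology with coefficients $A=\mathbb Q_p/\mathbb Z_p$. The Pontryagin dual of $M^D$ is $H^2(I,A)^D$.

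Let $B=T(O)I$, and let $P_J\supset B$ be the parahoric subgroup of type $J\subsetneq\{0,\dots,\ell\}$. Since $[P_J:I]$ is prime to $p$, restriction embeds $H^*(P_J,A)$ in $H^*(I,A)$. In particular,
$$H^2(B,A)=H^2(I,A)^{T(k)}\supset H^2(I,A)^D.$$
Fix $c\in H^2(I,A)^D$. We show that $c$ extends to $G(F)$.

*Step 1: if $N$ is the pro-$p$ radical of $P_{\{i\}}$, then $c|_N$ is $P_{\{i\}}$-invariant.*

The finite group $\Gamma=(P_{\{i\}}/N)\rtimes D$ acts on $H^2(N,A)$. The subgroup $\Gamma_0=(B/N)\rtimes D$ has index $q+1$ and fixes $c|_N$. Write $\mathbb Z_p[\Gamma/\Gamma_0]=\mathbb Z_p\oplus\mathrm{St}$. Call a $\mathbb Z_p[\Gamma]$-module $X$ *good* if $X^{\Gamma_0}=X^\Gamma$, that is, if $\operatorname{Hom}_\Gamma(\mathrm{St},X)=0$. Goodness passes to extensions and direct limits. So it suffices to treat composition factors.

Give $N$ the Moy–Prasad filtration [MP] at a point of the facet of $P_{\{i\}}$. This is a central series stable under $P_{\{i\}}$ and $D$. Its quotients $V$ are algebraic representations of the reductive $k$-group with maximal torus $T^{\rm ad}$ and roots $\pm\alpha_i$. Their weights lie in $\Phi\cup\{0\}$, and $\Gamma$ acts through the $k$-points of this group.

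The module $H^2(N,A)$ is the direct limit of the finite modules $H^2(\bar N,A)$, where $\bar N$ runs over the quotients of $N$ by the terms of the filtration. Every composition factor of $H^2(\bar N,A)$ occurs in its $p$-torsion, which is a quotient of $H^2(\bar N,\mathbb F_p)$. By the Hochschild–Serre spectral sequence and induction, it occurs in some $V^*$ or $V^*\otimes_{\mathbb F_p}V'^*$.

Extend scalars from $\mathbb F_p$ to $\bar k$. Write $Y(\lambda)^{(a)}$ for the $a$-th Frobenius twist of the simple algebraic module of highest weight $\lambda$. The modules above are then filtered by modules
$$X=Y(\lambda+\mu)^{(a)}\quad(\text{put } b=a),\qquad\text{or}\qquad X=Y(\lambda)^{(a)}\otimes Y(\mu)^{(b)}\quad(a<b),$$
with $\lambda,\mu\in\Phi\cup\{0\}$ and $0\le a\le b<f$. By (H), all highest weights here pair with $\alpha_i^\vee$ to at most $p-1$. Thus $X$ is one of the standard simple $SL_2(k)$-modules, and its fixed space under the positive root group is the highest weight line.

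The group $D$ fixes this line only if $\kappa=\lambda+p^{b-a}\mu$ lies in $(q-1)Q$. Normalize short roots to have length $1$, which is the minimal nonzero length in $Q$. Since $p\ge5$,
$$|\kappa|\le\sqrt3\,(1+q/p)<q-1 .$$
So $X^{\Gamma_0}\ne0$ forces $\kappa=0$. When $a<b$ this forces $\lambda=\mu=0$. In both cases $X$ is trivial. Hence every $X$ is good, which proves Step 1.

*Step 2: $c$ extends to every $P_J$.*

Let $s_i$ be the simple reflection. The group $N$ is a Sylow pro-$p$ subgroup of $B\cap s_iBs_i^{-1}$. By Step 1, $c$ and $s_ic$ agree on this intersection, which has index $q$ in $B$. So the Hecke operator $T_{s_i}$ on $H^2(B,A)$ multiplies $c$ by $q$. Consequently $T_wc=q^{\operatorname{length}(w)}c$ for all $w$ in the Weyl group $W_J$. The double coset formula gives
$$\operatorname{res}^{P_J}_B\operatorname{cor}^{P_J}_Bc=\sum_{w\in W_J}T_wc=[P_J:B]\,c,$$
and $[P_J:B]$ is prime to $p$.

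*Step 3: $c$ extends to $G(F)$.*

The action on the contractible Bruhat–Tits building gives the spectral sequence (see [CW], [PR])
$$E_1^{a,b}=\bigoplus_{|J|=\ell-a}H^b(P_J,A)\Longrightarrow H^{a+b}(G(F),A).$$
The row $b=0$ is the cochain complex of a simplex. The row $b=1$ vanishes: we have $H^1(B,A)=\operatorname{Hom}(L_1,A)^{T(k)}=0$, because $\alpha_i^\vee(\zeta)$ acts on $ke_i$ by $\zeta^2$ and $q>3$. Therefore
$$H^2(G(F),A)=E_2^{0,2}=\bigcap_JH^2(P_J,A),$$
and this group contains $c$.

*Conclusion.* By Moore and Matsumoto, $c$ comes from a character $\chi:\mu(F)\to A$. If $\varepsilon=0$, then $\chi=0$, so $M^D=0$.

Let $\varepsilon=1$. The class $z=\theta^\vee(u)\wedge\theta^\vee(v)$ lies in $M^D$, because $D$ centralizes $T$. We have $c(z)=\pm2\chi((u,v))$, and the $p$-component of $(u,v)$ generates the $p$-part of $\mu(F)$. So $c(z)=0$ implies $c=0$. By duality, $z$ generates $M^D$. ∎

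## 5. Proof of Theorem A

**The relations suffice.** Taking $D$-invariants is exact. So Lemmas 1 and 2 show that the classes of (R1)–(R3) and $M^D$ generate $M$ modulo each $M_m$. Hence they generate $M$. Now apply Proposition 3 and Lemma 1.

Suppose that $G=SL_2$ and $F/\mathbb Q_p$ is unramified. The classes $x_{a_i}(1)\wedge x_{a_i}(pu)$ with $u\in O$ lie in $pM$. Their leading terms are the cycles $e_i\wedge b\,te_i$ with $b\in k$. Since $(\operatorname{ad}e_i)^2e_j=-2te_i$, these span the same subspace of $\mathcal H_4$ as (R3). Using them in place of (R3) shows that (R1) and (R2) span $M/pM$. We omit (R3) in this case.

**The relations are independent.** A *test* is a homomorphism from $\mathcal F$ to a pro-$p$ group $W$, with a central elementary abelian subgroup $Z$, such that $\mathcal F\to W/Z$ factors through $I$. A test induces a linear map
$$H_2(I,\mathbb F_p)=R/R^p[R,\mathcal F]\to Z.$$
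Suppose that a linear combination of our relators vanishes in $H_2(I,\mathbb F_p)$. We show in turn that its coefficients vanish. Generators that are not mentioned are sent to $1$. The class of (R4) does not depend on $y_u,y_v$, so we may take these in $\gamma_h\mathcal F$.

(T0) The map $\mathcal F\to(\mathbb Z/p^2)^d$ shows that the coefficients of (R0) vanish.

(T1) Given a word in (R1) or (R2), send the two generators in its first bracket to the standard generators of the unitriangular group $U_3(\mathbb F_p)$. This test is nonzero on that relator and kills all other remaining relators.

(T2) Treat the pairs $i\sim j$ in order of increasing $m=m_{ij}$, noting that $m<p$. Let
$$W=\big(k[X]/X^{m+1}\big)\rtimes k,\qquad Z=kX^m,$$
where $u\in k$ acts by multiplication by $\exp(uX)$. Send $g_{i,s}$ to $\bar\xi^s$ in the acting group, and $g_{j,s}$ to the constant polynomial $\bar\xi^s$.

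We check that this is a test. If $\ell\ge2$, map $I$ onto the maximal unipotent subgroup of the reductive quotient of $P_{\{i,j\}}$. Then kill the root groups with $a_j$-coefficient at least $2$. By (C2) the result is $W/Z$, with $X^n$ corresponding to $(\operatorname{ad}e_i)^ne_j$.

If $\ell=1$, we are outside the exceptional case, so $O/\mathfrak m^2=k[t]/t^2$. The image of $I$ in $SL_2(O/\mathfrak m^2)$ is $\mathfrak{sl}_2(k)\rtimes k$. This is $W/Z$ for $(i,j)=(1,0)$. Conjugation by $\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$ exchanges the two indices.

The group $W$ is metabelian of class $m+1$. So the test kills (R4), the relators of degree greater than $m+1$, and the tails of those of degree $m+1$. It also kills the words (R3) for all other ordered pairs. The $f$ relators for $(i,j)$ map to the basis $\bar\xi^sX^m$ of $Z$. So their coefficients vanish.

(T3) Only (R4) remains. It is detected by lifting $\mathcal F\to I$ to the preimage of $I$ in the $p$-fold metaplectic cover.

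The number of relators is $d+\big(\binom d2-f\nu\big)+2f\nu+\varepsilon$. In the exceptional case the term $2f\nu$ is absent and $\varepsilon=0$, which leaves $2f^2$. ∎

## 6. Proof of Theorem B

For integers $i<j$ with $i\not\equiv j\pmod n$, define $x_{ij}=x_{i+n,j+n}$ and $e_{ij}=e_{i+n,j+n}$ as follows. If $1\le i,j_0\le n$ and $j=j_0+rn$, then $x_{ij}=1+p^rE_{ij_0}$ and $e_{ij}=t^rE_{ij_0}$.

The $e_{ij}$ are the real root vectors of $L$, and $e_{ij}$ has height $j-i$. We have $x_{i,j+n}=x_{ij}^p$. For pairwise incongruent $i<m<j$ we have $[x_{im},x_{mj}]=x_{ij}$, and likewise in $L$. Such an $m$ exists whenever $j-i\ge2$, and the coroots span $\operatorname{Lie}T$. So $L_1$ generates $L$.

These formulas show that (a)–(d) hold in $I$, and that (d) is (R0) with a tail in $\gamma_{n+1}\mathcal F$. For $p=2$, a $2\times2$ computation gives $h_i=\alpha_i^\vee(-1)$, so (e) holds.

**The relations suffice.** Let $\bar M$ be the quotient of $M/pM$ by the classes of (a), (b), (c) and (e), with the induced filtration. By Lemma 1, we must show that each map $\mathcal H_m\to\bar M_m/\bar M_{m+1}$ is zero. These maps kill the following cycles.

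(N1) The cycles $e_{ij}\wedge e_{i'j'}$ for commuting root vectors with $j-i>n$. Indeed, $x_{i,j-n}^p\wedge x_{i'j'}\in pM$.

(N2) The cycles $e_{i,i+1}\wedge e_{j,j+1}$ for non-adjacent $i,j$; the cycles $e_{i,i+1}\wedge e_{i,i+2}$ and $e_{i+1,i+2}\wedge e_{i,i+2}$; and, for $p=2$, the cycles $e_{i,i+2}\wedge e_{i+1,i+3}$.

Up to sign these are leading terms of (a)–(c), except for $e_{i+1,i+2}\wedge e_{i,i+2}$ when $p=2$. In that case consider
$$\rho=[g_i^2,g_{i+1}]\,[g_i,g_{i+1}^2]^{-1}\in R.$$
With $y=[g_i,g_{i+1}]$, we have $\rho\equiv[g_i,y][g_{i+1},y]^{-1}$ modulo $\gamma_4\mathcal F$. Replacing the squares by their tails does not change $\rho$ modulo $[R,\mathcal F]$, so the class of $\rho$ lies in $M_{n+2}$. Hence the two cycles of degree $3$ have the same image in $M_3/M_4$.

(N3) For $p\mid r$, the cycle $t\alpha_1^\vee\wedge t^{r-1}\alpha_1^\vee$ if $p$ is odd, and the cycle $t\alpha_1^\vee\wedge t^{r-1}\alpha_2^\vee$ if $p=2$.

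For odd $p$, this holds because $\alpha_1^\vee(1+p\mathbb Z_p)$ is procyclic. For $p=r=2$, the cycle is the leading term of the class of (e). For $p=2$ and $r\ge4$, the number $1+2^{r-1}$ is a square, so $\alpha_1^\vee(-1)\wedge\alpha_2^\vee(1+2^{r-1})\in2M$.

It remains to show that these homogeneous cycles span $\mathcal H$. Let $\phi$ be a $2$-cocycle on $L$, supported in one weight $\lambda$, that vanishes on them. We show that $\phi$ is a coboundary, using
$$\phi([x,y],z)=\phi(x,[y,z])-\phi(y,[x,z]).\tag{2}$$

*Case 1: $\lambda$ is neither a real root nor in $\mathbb Z\delta$.* Only values $\phi(e_{ij},e_{i'j'})$ on commuting root vectors occur. By (N1) we may assume that both heights are less than $n$.

Suppose some $m$ with $i<m<j$ is incongruent to $i'$ and $j'$. Then $e_{im}$ and $e_{mj}$ commute with $e_{i'j'}$, and the value is $0$ by (2). The same holds with the two vectors exchanged.

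So, viewing the two intervals as arcs in $\mathbb Z/n$, we may assume that each interior point of either arc is an endpoint of the other. Apart from the first three kinds of pair in (N2), this leaves, up to translation and exchange,
$$(e_{02},e_{13})\ \text{ and }\ (e_{03},e_{12})\quad(n\ge4),\qquad (e_{03},e_{25})\quad(n=4).$$
Applying (2) to $e_{03}=[e_{01},e_{13}]=[e_{02},e_{23}]$ gives
$$\phi(e_{03},e_{12})=\phi(e_{02},e_{13})=-\phi(e_{02},e_{13}).$$
So these values vanish for odd $p$. For $p=2$ they vanish by (N2). For $n=4$, (2) gives $\phi(e_{03},e_{25})=-\phi(e_{01},e_{27})$, which is $0$ by (N1).

*Case 2: $\lambda$ is the weight of $e_{ij}$.* Put $\phi_m=\phi(e_{im},e_{mj})$ for $i<m<j$ with $m\not\equiv i,j$. If $m<m'$ are incongruent, then (2) applied to $e_{im},e_{mm'},e_{m'j}$ gives $\phi_m=\phi_{m'}$. For $n\ge4$, it follows that all $\phi_m$ are equal.

Let $n=3$, so that $p$ is odd. Let $m_0$ be the least admissible index and $\alpha\in\Phi$ the root underlying $e_{im_0}$. Suppose that $m$ and $m+3$ are admissible. Expand $\phi(t\alpha^\vee,e_{i,j-3})$ by (2) in two ways, using
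$$t\alpha^\vee=[e_{im_0},e_{m_0,i+3}]\qquad\text{and}\qquad e_{i,j-3}=[e_{im},e_{m,j-3}].$$
This gives $\phi_{m_0}=2\phi_{m+3}-\phi_m$. By induction, all $\phi_m$ are again equal.

After subtracting a coboundary, all $\phi_m$ are $0$, so $\phi$ vanishes on pairs of real root vectors. The remaining values are $\phi(t^r\eta,e_{i,j-rn})$ with $\eta\in\operatorname{Lie}T$. The element $t^r\eta$ is a combination of brackets $[e_b,e_{r\delta-b}]$ with $b$ real and $b\not\equiv\pm\lambda$ modulo $\delta$. So (2) expresses these values through pairs of real root vectors, and $\phi=0$.

*Case 3: $\lambda=r\delta$.* Put $\psi(i,j)=\phi(e_{ij},e_{j,i+rn})$ for $j-i<rn$. By (2), $\psi(i,j)=\psi(i,m)+\psi(m,j)$ for pairwise incongruent $i<m<j$. Hence
$$\psi(i,j)=\sum_{m=i}^{j-1}\psi(m,m+1).$$
Let $\sigma=\sum_{m=1}^n\psi(m,m+1)$. Antisymmetry of $\phi$ gives $r\sigma=0$. For a root $\beta>0$ and $0<s<r$, applying (2) to $t^s\beta^\vee=[e_\beta,e_{s\delta-\beta}]$ gives
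$$\phi(t^s\beta^\vee,t^{r-s}\eta)=s\,\sigma\,\beta(\eta).\tag{3}$$
If $p\nmid r$, then $\sigma=0$. If $p\mid r$, then (3) and (N3) give $\sigma=0$.

The only linear relation among $t^r\alpha_0^\vee,\dots,t^r\alpha_{n-1}^\vee$ is that their sum is zero. So we can subtract a coboundary to make every $\psi(m,m+1)$ vanish. Then $\psi=0$, and (3) gives $\phi=0$.

**The relations are independent.** For odd $p$, the tests (T0)–(T2) apply, since $m_{ij}=2<p$ for $i\sim j$.

Let $p=2$, so that $n\ge4$. Tests (T0) and (T1) dispose of (d) and (a). The class of (e) lies in $M_{2n}$, so the next two tests, whose groups have class at most $4$, kill it.

For (b), send $g_i,g_{i+1}$ to generating reflections of the dihedral group of order $16$. Its central quotient is $U_3(\mathbb F_2)$, so this is a test. Among the remaining relators, it detects only the $i$-th relator (b).

For (c), let $V=\{0,v,v',v+v'\}\cong\mathbb F_2^2$. Let $Y$ be generated by involutions $y_w$ ($w\in V$) and a central involution $z$, where $[y_w,y_{w'}]=z$ if $w+w'=v+v'$ and the other pairs commute. This is a central product of two dihedral groups of order $8$. Put $W=Y\rtimes V$, with $V$ translating the indices, and send $g_i,g_{i+1},g_{i+2}$ to $v,y_0,v'$.

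Then $W/\langle z\rangle=\mathbb F_2[V]\rtimes V$ is $U_4(\mathbb F_2)$ with its standard generators. This is the image of $I$ in the reductive quotient of $P_{\{i,i+1,i+2\}}$, so we have a test. It sends the $i$-th relator (c) to $[y_vy_0,y_0y_{v'}]=z$ and kills the other relators (c).

Finally, the double cover of $SL_n(\mathbb Q_2)$ detects (e), because $(-1,-1)=-1$ in $\mathbb Q_2$. The number of relations is $n(n-3)/2+3n+\varepsilon$. ∎

## 7. Proof of Corollary C

(1) We have $I'=I\rtimes C$ with $C\cong1+\mathfrak m$. For $n\ge3$ take $C=\{\operatorname{diag}(u,1,\dots,1)\}$. For $n=2$, where $p$ is odd, take the scalars. The group $C$ has a minimal presentation with $c$ generators and $\binom c2+\varepsilon$ relations.

For generators $z$ of $C$ and $g$ of $I$, we have $[z,g]\in I_{n+1}$. To the presentations of $I$ and $C$, add the $c\,d(I)$ relations $[z,g]=w_{z,g}$ with $w_{z,g}\in\gamma_3\mathcal F$. This presents $I'$.

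For independence, first project to $C$, which disposes of the relators of $C$. Next use (T0) and (T1), applying the latter also to the pairs $(z,g)$. The other tests with finite $W$ extend by $z\mapsto1$, since $C$ acts trivially on the corresponding quotients $W/Z$ of $I$. The metaplectic test extends because $GL_n\subset SL_{n+1}$.

(2) Ray's algebra is the completed group algebra of a pro-$p$ group $\Gamma$. Its generators are the $x_{ij}$ with $j-i<n$ and the $\alpha_i^\vee(1+p)$. Its relations are (C1)–(C3) for these generators, together with commutativity of the torus.

These relations express all generators through the $g_i$, and they imply (a)–(c). They also imply (d), which is the instance $[x_{i,i+n-1},x_{i-1,i+1}]=g_i^p$ of (C2). So Theorem B gives a surjection $I\to\Gamma$ whose composite with $\Gamma\to I$ is the identity. ∎

## 8. Proof of Theorem D

Let $\Gamma$ be the presented group and $\pi:\Gamma\to I$ the natural surjection. We use (C3) in the equivalent form
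$$x_\alpha(a)x_{-\alpha}(b)x_\alpha(-a)=x_{-\alpha}(b)\cdot x_{-\alpha}(-ab^2/u)\,\alpha^\vee(u)\,x_\alpha(-a^2b/u).\tag{4}$$

Let $N\subset\Gamma$ be generated by the groups $x_\alpha(p^2O)$ and $T(1+p^2O)$. These are free $\mathbb Z_p$-modules, with Frattini subgroups $x_\alpha(p^3O)$ and $T(1+p^3O)$. So they are generated by the representatives that they contain, and $\Gamma$ is generated by all the representatives.

By (C1), (C2) and (4), $N$ is normal. The same relations show that its generators commute modulo $N^{p^2}$, since $N^{p^2}$ contains $x_\alpha(p^4O)$ and $T(1+p^4O)$. Thus $N$ is powerful.

A powerful pro-$p$ group with generators $y_1,\dots,y_s$ equals $y_1^{\mathbb Z_p}\cdots y_s^{\mathbb Z_p}$ [DDMS, Proposition 3.7]. Apply this to $\mathbb Z_p$-bases of the groups above, listed in the order of the Iwahori factorization. Uniqueness of that factorization shows that $\pi$ maps $N$ isomorphically onto $K=\ker(G(O)\to G(O/p^2))$.

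In $\bar\Gamma=\Gamma/N$, the relations (C1)–(C3) hold for all parameters, since both sides depend only on the parameters modulo $p^2$. Fix an integer $h$ larger than every root height. Give $x_\alpha(a)$ the height $\operatorname{ht}\alpha+h\operatorname{val}(a)$, where $\operatorname{val}(\varpi)=1$. Give a torus element of exact level $\mathfrak m^n$ the height $nh$. Let $\bar\Gamma_m$ be generated by the images of the elements of height at least $m$. Then $\bar\Gamma_1=\bar\Gamma$, and $\bar\Gamma_m=1$ for large $m$.

By (C1), (C2) and (4), each $\bar\Gamma_m$ is normal and $\bar\Gamma_m/\bar\Gamma_{m+1}$ is abelian. This quotient is therefore an image of the product of the height $m$ layers of the groups $\mathfrak o_\alpha/p^2O$ and $T(1+\mathfrak m)/T(1+p^2O)$. Multiplying over $m$ gives
$$|\bar\Gamma|\le\big|T(1+\mathfrak m)/T(1+p^2O)\big|\prod_\alpha|\mathfrak o_\alpha/p^2O|=|I/K|.$$
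Hence $\pi$ is an isomorphism. ∎
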